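\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{array}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\theoremstyle{remark}
\newtheorem{Obs}[Teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\dep}{\operatorname{depth}}

\title{On conjugate distances, ramification ideals and the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Defect, depth, ramification ideal, trace, valuation}

\begin{document}

\begin{abstract}
Novacoski proved that, in a unibranched immediate Galois extension of rank one and characteristic $p$, the ramification ideal of a subgroup of order at most $p$ is determined by the distances from any generator to its conjugates and to the fixed field. We give a short, self-contained proof. The required approximation to the generator is written down as a trace and estimated by the product rule for $\sigma-1$. We also use a single extension of rational function fields to recover his observation that, in the presence of defect, the number of conjugate distances can be larger or smaller than the depth.
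\end{abstract}

\maketitle

\section{Introduction}

Let $(L/K,v)$ be a finite Galois extension of valued fields, with $v$ invariant under $\gal(L/K)$, and let $\theta$ be a generator. Take a nontrivial subgroup $H$ of $\gal(L/K)$, with fixed field $K_H$. The \textbf{ramification ideal} $I_H$ is the ideal of the valuation ring of $L$ generated by the elements
\[
\frac{\sigma x-x}{x},\qquad \sigma\in H,\ x\in L^*.
\]
The particular choices $x=\theta-a$, with $a\in K_H$, lead to the sets
\begin{gather*}
S(\theta,H)=\{v(\sigma\theta-\theta)\mid \sigma\in H\setminus\{id\}\},\\
D_1(\theta,K_H)=\{v(\theta-a)\mid a\in K_H\},\\
S_H=\min S(\theta,H)-D_1(\theta,K_H).
\end{gather*}
For $S\subseteq vL$, write $I_S=\{c\in L\mid vc\geq s\mbox{ for some }s\in S\}$. Novacoski \cite[Theorem 4.4]{N1} proved that
\begin{equation}\label{formula}
I_H=I_{S_H}
\end{equation}
when the extension is immediate, of rank one and of characteristic $p>0$, and $|H|\leq p$. The main goal of this paper is to give a simpler proof of that result, which we state in full as Theorem \ref{main}.

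The difficulty is to find, for a given $x\in L^*$, an element $a\in K_H$ such that $H$ moves $\theta-a$ at least as much as $x$, in relative terms. The earlier proofs that we know for an arbitrary generator write $x=f(\theta)$ and study the polynomial $f$ near $\theta$. In \cite{N1}, which adapts the prime-degree argument of Kuhlmann and Rzepka \cite{KR}, the Taylor expansion of $f$ is controlled by Kaplansky's results on pseudo-convergent sequences \cite[Lemmas 8 and 10]{Kap}. Dutta and Novacoski \cite[Theorem 8.14]{DN} later treated \emph{pure} generators over Henselian fields. The shortest argument in this direction is \cite[Theorem 3.1]{N3}, where purity is a hypothesis: it says that the expansion of $f$ at a suitable point has no cancellation. To deduce \eqref{formula} from it, one must still prove that $\theta$ is pure over $K_H$. Over a Henselian field this is \cite[Lemma 2.2]{N2}, which rests on Nart's divisibility theorem for the degrees in an Okutsu sequence. The results of \cite{KR,DN,N3} also hold in higher rank, a case we do not consider.

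Our proof does not express $x$ in terms of $\theta$, so it needs no form of purity, and it takes place entirely inside $L$. Suppose that $H=\langle\sigma\rangle$ has order $p$. For $b\in L\setminus K_H$ put $\lambda(b)=v(\sigma b-b)-v(b)$, and let $\mu$ be the infimum of these real numbers. We show that the element
\[
a=\Tr_{L/K_H}\Bigl(\theta\prod_{\tau\in H\setminus\{id\}}\frac{\tau b}{\tau b-b}\Bigr)
\]
satisfies
\begin{equation}\label{key}
\lambda(\theta-a)-\mu\leq(p-1)(\lambda(b)-\mu).
\end{equation}
Formula \eqref{formula} follows by taking $\lambda(b)$ close to $\mu$.

The ingredients have a history. Approximating $\theta$ by $\Tr(\theta w)$, where $\Tr(w)=1$, is a device familiar from the work of Tate \cite[Section 3]{Tate}. The method closest to ours is that of Thatte \cite{Tha1,Tha2}. She combines an element of trace one built from $b$ with a factorization of the trace operator, in order to construct Artin--Schreier and Kummer generators adapted to $b$. Our contribution is the estimate \eqref{key}, which applies to an arbitrary generator fixed in advance.

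The paper \cite{N1} also compares the set
\[
S_\theta=\{v(\theta'-\theta)\mid \theta'\neq\theta\mbox{ is conjugate to }\theta\mbox{ over }K\}
\]
and Krasner's constant $\omega(\theta)=\max S_\theta$ with the depth and the main invariant $\delta(\theta)$ (see Section \ref{secdepth}). It shows by defect examples that the equalities $\#S_\theta=\dep(\theta)$ and $\delta(\theta)=\omega(\theta)$ of the tame case can fail. In particular, it answers negatively Kuhlmann's question of whether depth one forces $\#S_\theta=1$; further examples appear in \cite{DN}. Our second goal is to exhibit all these failures in one extension of degree $p^2$. A division of polynomials replaces the infinite towers and the case analysis of \cite[Section 3]{N1}. The proof of Theorem \ref{main} does not use this part.

The following table shows where each result is proved.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
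\begin{tabular}{lll}
\hline
Conclusion & In \cite{N1} & Here\\
\hline
$I_H=I_{S_H}$ for $1<|H|\leq p$ & Theorem 4.4 & Theorem \ref{main}\\
Depth one, two conjugate distances & Section 3.2 & Proposition \ref{exone}\\
Main invariant below Krasner's constant & Section 3.1 & Proposition \ref{exone}\\
Depth two, one conjugate distance & Section 3.1 & Proposition \ref{extwo}\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Notation and terminology}\label{notation}
We write $vK$ for the value group, $Kv$ for the residue field and $K^h$ for the henselization of $(K,v)$, and we set $v(0)=\infty$. If $v$ has \textbf{rank one}, we regard $vK$ as a subgroup of $\R$. An extension $(L/K,v)$ is \textbf{immediate} if $vL=vK$ and $Lv=Kv$. Equivalently, for each $x\in L^*$ there is $c\in K^*$ with $v(x-c)>v(x)=v(c)$.

For a finite Galois extension, $v$ is invariant under $\gal(L/K)$ exactly when the extension is \textbf{unibranched}, that is, when $v|_K$ has only one extension to $L$. In this case $[LK^h:K^h]=[L:K]$. If the extension is also immediate, its defect is therefore $[L:K]$.

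\subsection{Depth and the main invariant}\label{secdepth}
These notions are needed only in Section \ref{secexamples}. Extend $v$ to an algebraic closure $\overline K$, take $\theta\in\overline K$ of degree $n>1$, and put
\[
D_m=\{v(\theta-b)\mid b\in\overline K,\ \deg_Kb=m\}.
\]
Start with $q_0=1$. While $q_{\ell-1}<n$, let $q_\ell$ be the least $m>q_{\ell-1}$ for which some element of $D_m$ exceeds all of $D_{q_{\ell-1}}$. This gives the degrees $1=q_0<\cdots<q_r=n$ of an Okutsu sequence of $\theta$; see \cite[Section 2.2]{N1}. The \textbf{depth} of $\theta$ is $r$, and $\theta$ is \textbf{pure} if $r=1$. In rank one, the \textbf{main invariant} is
\[
\delta(\theta)=\sup\{v(\theta-b)\mid b\in\overline K,\ \deg_Kb<n\}\in\R\cup\{\infty\}.
\]

\section{Ramification ideals}

\subsection{An estimate for the trace}\label{sectrace}
In this subsection, $L/F$ is a Galois extension of degree $p=\operatorname{char}F$, with group $H=\langle\sigma\rangle$ and trace $\Tr$, and $v$ is a real-valued $H$-invariant valuation on $L$. Set
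\[
\Delta=\sigma-1,\qquad \lambda(x)=v(\Delta x)-v(x)\quad(x\in L\setminus F),\qquad \mu=\inf_{x\in L\setminus F}\lambda(x).
\]
By invariance $\lambda(x)\geq0$, so $\mu$ is a real number, and
\begin{equation}\label{gain}
v(\Delta x)\geq v(x)+\mu\qquad\mbox{for all }x\in L.
\end{equation}
The identity $\sigma^ix-x=\sum_{j=0}^{i-1}\sigma^j(\Delta x)$ gives $v(\sigma^ix-x)\geq v(\Delta x)$. Since every nonidentity element generates $H$, symmetry yields
\begin{equation}\label{same}
v(\tau x-x)=v(\Delta x)\qquad\mbox{for all }x\in L\mbox{ and }\tau\in H\setminus\{id\}.
\end{equation}
Finally, $\Tr=\Delta^{p-1}$, because $1+X+\cdots+X^{p-1}=(X-1)^{p-1}$ in $\F_p[X]$.

\begin{Lema}\label{estimate}
For all $\theta,b\in L\setminus F$ there exists $a\in F$ such that
\[
\lambda(\theta-a)-\mu\leq(p-1)(\lambda(b)-\mu).
\]
\end{Lema}
\begin{proof}
Set
\[
w=\prod_{\tau\in H\setminus\{id\}}\frac{\tau b}{\tau b-b}\qquad\mbox{and}\qquad a=\Tr(\theta w)\in F.
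\]
The elements $\sigma^iw$ are the values at $0$ of the Lagrange basis polynomials for the $p$ distinct nodes $\sigma^ib$. These polynomials add up to $1$, so $\Tr(w)=1$. By \eqref{same}, we have $v(w)=-(p-1)\lambda(b)$.

Put $E_k=\Delta^k(\theta w)-\theta\Delta^kw$, so that $E_0=0$ and $E_{p-1}=a-\theta$. The product rule $\Delta(\theta y)=\theta\Delta y+(\Delta\theta)\sigma y$, applied to $y=\Delta^kw$, gives
\[
E_{k+1}=\Delta E_k+(\Delta\theta)\,\sigma(\Delta^kw).
\]
By \eqref{gain} and induction on $k$, it follows that
\begin{equation}\label{error}
v(E_k)\geq v(\Delta\theta)+v(w)+(k-1)\mu.
\end{equation}
Taking $k=p-1$, we obtain
\[
\lambda(\theta-a)=v(\Delta\theta)-v(\theta-a)\leq(p-1)\lambda(b)-(p-2)\mu.\qedhere
\]
\end{proof}

\subsection{The ramification formula}
The statement in \cite{N1} has two further hypotheses. For the inclusion, $D_1(\theta,K_H)$ is assumed to be bounded above. For the equality, $(H,\theta)$ is assumed to satisfy
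\begin{equation}\tag{HC}
v(\sigma\theta-\theta)\geq v(\theta-a)\qquad\mbox{for all }\sigma\in H\mbox{ and }a\in K_H.
\end{equation}
Both follow from the invariance of $v$, so we list them as conclusions.

\begin{Teo}[{\cite[Theorem 4.4]{N1}}]\label{main}
Let $(L/K,v)$ be a finite immediate Galois extension with $L=K(\theta)$ and with $v$ invariant under $\gal(L/K)$. Let $H$ be a nontrivial subgroup of $\gal(L/K)$. Then {\rm (HC)} holds, $D_1(\theta,K_H)$ is bounded above, and
\[
I_{S_H}\subseteq I_H.
\]
If, in addition, $(K,v)$ has rank one and characteristic $p>0$, and $|H|\leq p$, then $I_{S_H}=I_H$.
\end{Teo}
\begin{proof}
Write $F=K_H$ and $\Tr=\Tr_{L/F}$. Choose $\sigma\in H\setminus\{id\}$ with $v(\sigma\theta-\theta)=\min S(\theta,H)$. Then $S_H$ consists of the values of the elements
\[
\frac{\sigma\theta-\theta}{\theta-a}=\frac{\sigma(\theta-a)}{\theta-a}-1,\qquad a\in F.
\]
These elements lie in $I_H$, and their values are nonnegative by invariance. This proves the first three assertions.

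Now assume the additional hypotheses. We claim that $|H|=p$. Otherwise $n=|H|$ has value zero in $K$, and $y=\theta-\Tr(\theta)/n$ is a nonzero element of trace zero. By immediacy there is $c\in K^*$ with $v(c-y)>v(c)$, and we reach the contradiction
\[
v(c)=v(nc)=v(\Tr(c-y))\geq v(c-y)>v(c).
\]

Thus Section \ref{sectrace} applies. We have $S_H=\{\lambda(\theta-a)\mid a\in F\}$, and by \eqref{same} the nonzero generators of $I_H$ have values $\lambda(x)$, with $x\in L\setminus F$. Given such an $x$, choose $b\in L\setminus F$ with
\[
(p-1)(\lambda(b)-\mu)\leq\lambda(x)-\mu.
\]
If $\lambda(x)=\mu$ we can take $b=x$, and otherwise $b$ exists because $\mu$ is the infimum of $\lambda$. Lemma \ref{estimate} provides $a\in F$ with $\lambda(\theta-a)\leq\lambda(x)$. Hence $I_H\subseteq I_{S_H}$.
\end{proof}

\begin{Obs}
The proof also works if $\operatorname{char}K=0$ and $\operatorname{char}Kv=p$. The only change is in Lemma \ref{estimate}, where now
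\[
\Tr=\sum_{k=0}^{p-1}\binom p{k+1}\Delta^k\qquad\mbox{and}\qquad a-\theta=\sum_{k=1}^{p-1}\binom p{k+1}E_k.
\]
All the coefficients except the last are divisible by $p$. Hence \eqref{error} gives the same bound for $v(\theta-a)$, provided that $v(p)\geq(p-2)\mu$. This is clear if $\mu=0$. If $\mu>0$, then in the expansion of $0=\Tr(\Delta\theta)$ the terms with $0<k<p-1$ have value greater than $v(p\Delta\theta)$. Therefore $v(p\Delta\theta)=v(\Delta^p\theta)\geq v(\Delta\theta)+(p-1)\mu$, which suffices.
\end{Obs}

\section{Defect examples}\label{secexamples}

\subsection{Extensions defined by translations}
Let $k=\overline{\F_p}$. Consider the Hahn field $\mathbb H=k((t^\R))$ with the $t$-adic valuation $v$, and let $\mathcal M$ be the maximal ideal of its valuation ring. By Mac Lane's theorem \cite{ML}, the field $k((t^G))$ is algebraically closed for every divisible subgroup $G$ of $\R$. We take all algebraic closures inside $\mathbb H$.

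Let $C$ be the directed union of the fields $k((t^G))$, where $G$ runs through the finite-dimensional $\Q$-subspaces of $\R$. Then $C$ is algebraically closed, and every field between $C$ and $\mathbb H$ has value group $\R$ and residue field $k$. We will use elements $y\in\mathbb H$ such that
\begin{equation}\label{star}
v(y-a)<0\mbox{ for all }a\in C,\qquad\mbox{and}\qquad\sup_{a\in C}v(y-a)=0.
\end{equation}
Such an element lies outside $C$, so it is transcendental over $C$. An example is
\[
z=\sum_{n\geq1}t^{-1/\pi^n}.
\]
Indeed, its partial sums belong to $C$, while its exponents are linearly independent over $\Q$ and so cannot all occur in one element of $C$. In the spirit of F.~K.~Schmidt's classical defect example, we obtain the base field by passing to a subfield of $C(y)$.

\begin{Lema}\label{translations}
Suppose that $y$ satisfies \eqref{star}. Let $V\neq\{0\}$ be a finite additive subgroup of the valuation ring of $C$, and set
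\[
P(X)=\prod_{e\in V}(X-e),\qquad K=C(P(y)).
\]
Then $(C(y)/K,v)$ is a unibranched immediate Galois extension, whose group consists of the translations $y\mapsto y+e$, $e\in V$. Moreover,
\[
v(y-b)<0\qquad\mbox{for every }b\in\overline K\mbox{ with }\deg_Kb<|V|.
\]
\end{Lema}
\begin{proof}
We have $P(y+T)=P(y)+P(T)$, since the difference has degree less than $|V|$ in $T$ and vanishes on $V$. So the $|V|$ translations fix $K$. As $y$ is a root of $P(X)-P(y)$, the extension is Galois of degree $|V|$ with the stated group. It is immediate because $C\subseteq K\subseteq C(y)\subseteq\mathbb H$.

If $h\in C[X]$ is nonzero, with roots $a_1,\ldots,a_d\in C$, then \eqref{star} gives
\begin{equation}\label{product}
\frac{h(y+T)}{h(y)}=\prod_{j=1}^d\Bigl(1+\frac T{y-a_j}\Bigr)\in1+\mathcal M[T].
\end{equation}
Substituting $T=e\in V$ shows that $v$ is invariant under the translations.

Take a nonzero $f\in K[X]$ of degree less than $|V|$. After clearing denominators, we can write $f=\sum_ic_i(P(y))X^i$ with $c_i\in C[X]$. Set $h=\sum_ic_i(P(X))X^i\in C[X]$. Then $h(y)=f(y)\neq0$ and
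\[
h(y+T)\equiv f(y+T)\pmod{P(T)}.
\]
Thus $f(y+T)/f(y)$ is the remainder of \eqref{product} on division by $P(T)$. Since $P$ is monic with coefficients of nonnegative value, this remainder lies in $1+\mathcal M[T]$. Hence $f$ has no root $b$ with $v(b-y)\geq0$.
\end{proof}

\subsection{Concrete examples}
From now on, let $K$ be the field given by Lemma \ref{translations} for $y=z$ and $V=\F_p+\F_pt$, and let $L=C(z)$. The extension $L/K$ is Galois and immediate, of degree and defect $p^2$.

\begin{Prop}\label{exone}
We have $\#S_z=2>1=\dep(z)$ and $\delta(z)=0<1=\omega(z)$.
\end{Prop}
\begin{proof}
The conjugates of $z$ form the set $z+V$, so $S_z=\{0,1\}$. By Lemma \ref{translations}, the values $v(z-b)$ with $\deg_Kb<p^2$ are negative. By \eqref{star}, they approach $0$ already for $b\in C\subseteq K$. Hence $q_1=p^2$ and $\delta(z)=0$.
\end{proof}

For the second example we use Krasner's lemma in the following form. If $F$ is Henselian, $\theta$ is separable over $F$, and $b\in\overline F$ satisfies $v(\theta-b)>v(\theta-\theta')$ for all $F$-conjugates $\theta'\neq\theta$, then $\theta\in F(b)$.

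\begin{Prop}\label{extwo}
Take $c\in k\setminus\F_p$, and set $u=z^p-z$ and $\theta=cz+u/t$. Then $L=K(\theta)$ and $\#S_\theta=1<2=\dep(\theta)$.
\end{Prop}
\begin{proof}
For $(i,j)\in\F_p^2\setminus\{(0,0)\}$, the translation by $i+jt$ adds to $\theta$ the element
\[
(ci-j)+cjt+jt^{p-1},
\]
which has value $0$. Hence $L=K(\theta)$ and $S_\theta=\{0\}$.

Every element of $C$ has the form $a^p-a$ with $a\in C$, and
\[
v(u-(a^p-a))=p\,v(z-a).
\]
So $u$ satisfies \eqref{star}. Since $P(z)=\prod_{j\in\F_p}(u-j(t^p-t))$, Lemma \ref{translations} applies to $u$ and the group $\F_p(t^p-t)$, with the same field $K$. Thus $\deg_Ku=p$, and $v(u/t-b)<-1$ whenever $\deg_Kb<p$. As $v(cz)=-1/\pi>-1$, we deduce that
\begin{equation}\label{low}
v(\theta-b)=v(u/t-b)<-1\qquad\mbox{if }\deg_Kb<p.
\end{equation}
These values approach $-1$ for $b\in C$. On the other hand, the elements $b=ca+u/t$, with $a\in C$, have degree $p$, and their values $v(\theta-b)=v(z-a)$ approach $0$. Hence $q_1=p$.

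Finally, suppose that $b\in\overline K$ and $v(\theta-b)\geq0$. For some $r\in k\subseteq K$ we have $v(\theta-b-r)>0=\omega(\theta)$, so $\theta\in K^h(b)$ by Krasner's lemma. Since $L/K$ is unibranched, $\deg_Kb\geq[LK^h:K^h]=p^2$. Therefore $q_2=p^2$.
\end{proof}

\begin{Obs}
The equality in Theorem \ref{main} can fail when $|H|=p^2$. Take $\theta$ as in Proposition \ref{extwo} and $H=\gal(L/K)$. By \eqref{low}, every element of $S_H$ exceeds $1$. However, the translation $z\mapsto z+1$ shows that $I_H$ contains $1/z$, whose value is $1/\pi<1$.
\end{Obs}

\end{document}
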